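\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}

\newcommand{\id}{\mathrm{id}}
\newcommand{\ndN}{\mathbb{N}}
\newcommand{\ndR}{\mathbb{R}}
\newcommand{\ndC}{\mathbb{C}}
\newcommand{\SG}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ot}{\otimes}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\gr}{\operatorname{gr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
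\numberwithin{equation}{section}

\begin{document}

\title[Cohomology of Fomin-Kirillov algebras]{Cohomology of Fomin-Kirillov algebras and of their left coideal subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Fomin-Kirillov algebras $\E_4$ and $\E_5$ have finitely generated cohomology, of Krull dimension four and eight. Finite generation also holds for their left coideal subalgebras in the category of graded comodules and for all their liftings over semisimple Hopf algebras. This proves the conjecture of Etingof and Ostrik for these liftings. Freeness over left coideal subalgebras reduces the problem to a single Nichols algebra over $\SG_5$. We identify its cohomology ring with the homology of a space of quintic covers of the line, where central generators appear as fundamental classes.
\end{abstract}

\maketitle

\section*{Introduction}

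The cohomology ring of a finite-dimensional Hopf algebra is conjectured to be finitely generated, and the cohomology of each finite-dimensional module is conjectured to be finitely generated over it (Etingof and Ostrik \cite{EO}). For pointed Hopf algebras the first case to understand is that of a Nichols algebra. Diagonal braidings are treated in \cite{MPSW} and \cite{AAPW}. The best known Nichols algebras of non-diagonal type are the Fomin-Kirillov algebras $\E_3$, $\E_4$ and $\E_5$ \cite{FK}, of dimension $12$, $576$ and $8294400$. For $d\ge 6$ the algebra $\E_d$ is infinite-dimensional by the recent papers \cite{AAHLRV} and \cite{Zh}. \c{S}tefan and Vay \cite{SV} computed the cohomology of $\E_3$ and found it to be finitely generated. To our knowledge, the question was open for $\E_4$ and $\E_5$.

We prove finite generation for these two algebras, for their left coideal subalgebras (Theorem~\ref{thm:main}) and for their liftings (Corollary~\ref{cor:liftings}). Following Heckenberger and Sch\"afer \cite{HSa}, we consider left coideal subalgebras of a Nichols algebra which are comodules but not necessarily modules. They are rarely Hopf subalgebras, but the Nichols algebra is free over them. For $\E_d$ with $d\le 5$ they are the subalgebras attached to graphs in \cite{BLM}, see \cite[Theorems~5.7, 5.12]{HSa}. Among them are $\E_3$, $\E_4$ and nil-Coxeter algebras of type $A$, whose cohomology is known from \cite{Be}. Finite generation descends to all of them, so that only one algebra remains to be examined.

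For this algebra we use geometry, and several ideas are borrowed. The link between Nichols algebras and Hurwitz spaces is due to \cite{ETW} and \cite{KS}. The closest earlier work is that of Chang \cite{Ch}. He introduced quasimap compactifications of Hurwitz spaces of degrees four and five, showed that they are small, and used them to determine the invariant part of the cohomology additively. Sections~\ref{se:covers}--\ref{se:identification} contain a version of this which keeps track of the product and of the monodromy at infinity; we give proofs. The filtration by dominant cocharacters and the study of leading terms are modelled on the proof that Coulomb branches are of finite type \cite{BFN}, see also \cite{HKW}. The cells are analogous to those in \cite{GKM}.

In Section~\ref{se:lcsa} we show that finite generation is inherited by left coideal subalgebras. In Section~\ref{se:covers} we introduce the spaces of quintic covers, and in Section~\ref{se:cells} we decompose them into cells and bound the dimensions of these. Section~\ref{se:identification} identifies their homology with the cohomology ring of a Nichols algebra. The main step is Theorem~\ref{thm:fg5} in Section~\ref{se:products}. In Section~\ref{se:parity} we prove a parity property which is needed for liftings, and in Section~\ref{se:main} we combine the results.

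\section{Preliminaries}

The ground field, and the coefficient field for the homology of spaces, is $\ndC$. For Nichols algebras we follow \cite{HS}. For an augmented algebra $R$ we write $H^*(R,M)=\Ext_R^*(\ndC,M)$ and $H^*(R)=H^*(R,\ndC)$. If $R$ is graded, then $H^j(R)_n$ is the part of internal degree $n\ge 0$.

\begin{defi}
A finite-dimensional augmented algebra $R$ has \textbf{finitely generated cohomology} if $H^*(R)$ is a finite module over a finitely generated central subalgebra and $H^*(R,M)$ is a finite $H^*(R)$-module for each finite-dimensional module $M$.
\end{defi}

For Hopf algebras this is the property conjectured in \cite{EO}. If $R$ is connected graded, then the second condition follows from the first by induction on the length of $M$.

Let $\TT_d$ be the set of transpositions in $\SG_d$. We consider two Yetter-Drinfeld modules over $\ndC\SG_d$ with support $\TT_d$. The module $V_d$ has a basis $(v_x)_{x\in\TT_d}$ with $\deg v_x=x$ and $\sigma\cdot v_x=\operatorname{sgn}(\sigma)v_{\sigma x\sigma^{-1}}$. The module $V_d'$ is spanned by elements $x_{ij}=-x_{ji}$ of degree $(i\ j)$ with $\sigma\cdot x_{ij}=x_{\sigma(i)\sigma(j)}$. Both are self-dual. By \cite{Ve}, the algebra $\B(V_d')$ is obtained from $\B(V_d)$ by twisting the multiplication with a group two-cocycle of $\SG_d$. For $d=3,4,5$ one has $\B(V_d')=\E_d$, and the Hilbert series are
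\begin{equation}\label{eq:hilbert}
(2)_t^2(3)_t,\qquad (2)_t^2(3)_t^2(4)_t^2,\qquad (4)_t^4(5)_t^2(6)_t^4,
\end{equation}
where $(m)_t=1+t+\dots+t^{m-1}$, see \cite{FK}, \cite{MS}, \cite{GG}.

\begin{lem}\label{le:central}
\begin{enumerate}
\item Each element of $H^*(\B(V_d))$ of even cohomological degree and trivial $\SG_d$-degree is central.
\item The algebra $H^*(\B(V_d'))$ is the twist of $H^*(\B(V_d))$ by a two-cocycle of $\SG_d$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The algebra $H^*(\B(V_d))$ is braided graded commutative by \cite[Theorem~3.12]{MPSW}, and an element of trivial degree braids past other elements by the flip.

(2) Twisting is an exact monoidal autoequivalence of $\SG_d$-graded vector spaces. Hence it commutes with the bar construction.
\end{proof}

For a connected graded coalgebra $C$ let $\Omega(C)=\bigoplus_{r\ge 0}(C^+)^{\ot r}$ be the \textbf{cobar complex}. Its product is concatenation, and its differential is the derivation given by the reduced comultiplication. Since $V_d$ is self-dual, $H^*(\Omega(\B(V_d)))$ is isomorphic to $H^*(\B(V_d))$ or to its opposite algebra. The difference will play no role.

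\begin{lem}\label{le:strict}
Let $C$ be a graded quotient coalgebra of the tensor algebra $T(V)$ with $C(0)=\ndC$ and $C(1)=V$. If $C$ has no non-zero primitive elements of degree $\ge 2$, then $C=\B(V)$.
\end{lem}

\begin{proof}
The component $\Delta_{1^n}:C(n)\to V^{\ot n}$ of the iterated comultiplication is injective by \cite[Proposition~1.3.14]{HS}. On $T(V)$ this map is the braided symmetrizer.
\end{proof}

\section{Cohomology of left coideal subalgebras}\label{se:lcsa}

The arguments in this section are of a standard kind; compare \cite{SV} and \cite{AAPW}. A finite-dimensional Hopf algebra is free as a left and as a right module over each left coideal subalgebra \cite{Sk}. For Nichols algebras this is the decomposition \cite[Corollary~6.3.10]{HS} on which the dimension criterion \cite[Theorem~2.12]{HSa} is based.

\begin{lem}\label{le:bosonization}
Let $H_0$ be a semisimple Hopf algebra and $V\in{}^{H_0}_{H_0}\mathcal{YD}$. If $\B(V)$ is finite-dimensional and has finitely generated cohomology, then so has $\B(V)\#H_0$.
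\end{lem}

\begin{proof}
The algebra $A=H^*(\B(V))$ is Noetherian, $H_0$ acts on it, and $H^*(\B(V)\#H_0,M)=H^*(\B(V),M)^{H_0}$, see \cite{SV}. By \cite[Theorem~4.4.2]{Mo}, $A$ is a Noetherian module over $A^{H_0}$. Hence so are $H^*(\B(V),M)$ and its submodule of invariants. The algebra $A^{H_0}$ is therefore Noetherian. It is connected, and it is graded commutative as the cohomology of a Hopf algebra. Thus it is finite over its even part, which is finitely generated.
\end{proof}

\begin{prop}\label{prop:descent}
Let $H$ be a finite-dimensional Hopf algebra with finitely generated cohomology. Then each left coideal subalgebra $K\subseteq H$ has finitely generated cohomology.
\end{prop}

\begin{proof}
Let $Z$ be the even part of $H^*(H)$, and let $M$ be a finite-dimensional $K$-module. Since $H$ is free over $K$, there is a $Z$-linear isomorphism
\[ H^*(K,M)\cong H^*(H,\Hom_K(H,M)), \]
where $Z$ acts on the left hand side by restriction. Hence $H^*(K,M)$ is finite over $Z$. As $\Delta(K)\subseteq H\ot K$, the tensor product of an $H$-module and a $K$-module is a $K$-module. Tensoring with $\zeta\in H^{2j}(H)$ gives a natural transformation $M\to M[2j]$ on the derived category of $K$ which commutes with the shift. Its value at $\ndC$ is the restriction of $\zeta$. Thus the image of $Z$ in $H^*(K)$ is central.
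\end{proof}

\begin{cor}\label{cor:descent}
Under the assumptions of Lemma~\ref{le:bosonization}, each left coideal subalgebra $K$ of $\B(V)$ in the category of $\ndN_0$-graded $H_0$-comodules has finitely generated cohomology. This applies to the subalgebra $\langle W\rangle$ generated by any subcomodule $W\subseteq V$.
\end{cor}

\begin{proof}
Being a subcomodule, $K$ is also a left coideal of $\B(V)\#H_0$. Apply Lemma~\ref{le:bosonization} and Proposition~\ref{prop:descent}. For the last claim see \cite[Corollary~2.5]{HSa}.
\end{proof}

\section{Quintic covers of the line}\label{se:covers}

Let $U=\ndC^4\ot\Lambda^2\ndC^5$, let $G$ be the image of $\GL_4\times\GL_5$ in $\GL(U)$, and let $\fg$ be its Lie algebra. Then $\dim G=\dim U=40$. An element of $U$ is an alternating $5\times5$ matrix of linear forms on $\PP^3$. Let $U'\subseteq U$ be the open set where the $4\times4$ Pfaffians define a finite subscheme of $\PP^3$.

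\begin{thm}\label{thm:casnati}
\begin{enumerate}
\item \cite{Ca}, \cite{LVW} The Pfaffian scheme induces an isomorphism between $[U'/G]$ and the stack of finite flat Gorenstein covers of degree five.
\item \cite{SK} The group $G$ has an open orbit $U^\circ$ in $U$, and its complement is an irreducible hypersurface.
\end{enumerate}
\end{thm}

In particular, $U^\circ$ corresponds to \'etale covers. We fix $e\in U^\circ$ and identify its stabilizer with $\SG_5$. For $w\in U$ let $f(w)$ be the determinant of the map $\fg\to U$, $x\mapsto xw$. Then $U^\circ=\{f\ne0\}$, and $f$ is a relative invariant with character $\det_U$.

\begin{lem}\label{le:disc}
On $U'$ the function $f$ is a multiple of the discriminant of the cover. If $s(t)$ is a germ of a curve in $U$ and $f(s)$ has a simple zero at $t=0$, then $s(0)\in U'$.
\end{lem}

\begin{proof}
The open set $U'$ meets the hypersurface $\{f=0\}$, since there are non-\'etale Gorenstein algebras. So the discriminant extends to $U$. In \cite{LVW} the group $G$ is presented as $\{(g,h)\mid\det h=(\det g)^2\}$, acting on $U\ot(\det g)^{-1}$, and the discriminant has character $(\det g)^2$. This is $(\det g)^{-30}(\det h)^{16}=\det_U$. Relative invariants with the same character are proportional.

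In the second claim the map $\fg\to U$ has corank one at $s(0)$. Hence the orbit of $s(0)$ is dense in $\{f=0\}$, and it meets $U'$.
\end{proof}

Let $N=60$ be the exponent of $\SG_5$, let $t$ be the coordinate on $\mathbb A^1$, and put $u=t^{1/N}$. Let $\cP$ be the projective line with an orbifold point of order $N$ at infinity, where $u^{-1}$ is a local coordinate. Degrees and orders of vanishing are normalized so that $t$ has degree one.

\begin{defi}
A \textbf{framed quintic} consists of a principal $G$-bundle $P$ on $\cP$, a section $s$ of $P\times^GU$, and a trivialization of the fibre of $P$ at $u=\infty$ in which $s$ takes the value $e$. Its \textbf{divisor} is the zero divisor of $f(s)$. We write $M_n$ for the stack of framed quintics with divisor of degree $n$,
\[ \pi:M_n\to\Sym^n\ndC \]
for the map given by the divisor, and $F_n$ for the fibre of $\pi$ over $n\cdot0$.
\end{defi}

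The map $G\to U^\circ$, $g\mapsto ge$, is a covering. So the given trivialization extends uniquely to a neighbourhood of $u=\infty$ in such a way that $s=e$. On $\mathbb A^1$ the bundle $P$ is trivial. In terms of the transition function $k$, the points of $\coprod_nM_n$ form the set
\[ G(\ndC[t])\big\backslash\{k\in G(\ndC((u^{-1})))\mid ke\in U[t]\}, \]
and $s=ke$. Since $s$ depends only on $t$, there is $\sigma\in\SG_5$ with $k(\exp(2\pi i/N)u)=k(u)\sigma$. We call $\sigma$ the \textbf{monodromy}. It is locally constant on $M_n$. We also view $k$ as a holomorphic function for $\operatorname{Im}t\gg0$, using the principal branch of $t^{1/N}$. It can be continued along each path which avoids the divisor. Translations of $t$ act on $M_n$, and $\ndC^\times$ acts by $(z\cdot k)(u)=k(u/z)$. The latter action multiplies the points of the divisor by $z^N$.

Let $T\subseteq B\subseteq G$ be the images of the diagonal and of the upper triangular matrices. The letter $\chi$ always runs through the $40$ weights of $U$, and $\alpha$ through the roots of $G$. For $\lambda\in\frac1NX_*(T)$ put
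\[ |\lambda|=\sum_\chi\chi(\lambda),\qquad U_\lambda=\bigoplus_{\chi(\lambda)\in\ndN_0}U_\chi. \]
Then $t^\lambda w\in U[t]$ if and only if $w\in U_\lambda$, and $f(t^\lambda w)=t^{|\lambda|}f(w)$.

\begin{defi}
We call $\lambda$ \textbf{admissible} if it is dominant and $U_\lambda$ meets $U^\circ$. An element $\nu\in X_*(T)$ is \textbf{compatible} with $\lambda$ if each $\chi(\nu)$ is zero or has the same sign as $\chi(\lambda)$, and likewise for each $\alpha(\nu)$.
\end{defi}

If $\nu$ is compatible with an admissible $\lambda$, then $U_{\lambda+\nu}=U_\lambda\subseteq U_\nu$. Hence $\nu$ and $\lambda+\nu$ are admissible.

\begin{lem}\label{le:cones}
There is a finite set $\mathcal N\subseteq X_*(T)$ of admissible elements with the following properties.
\begin{enumerate}
\item $|\nu|>0$ for all $\nu\in\mathcal N$.
\item All but finitely many admissible elements are of the form $\lambda+\nu$, where $\lambda$ is admissible and $\nu\in\mathcal N$ is compatible with $\lambda$.
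\end{enumerate}
In particular, for each $n$ only finitely many admissible $\lambda$ satisfy $|\lambda|=n$.
\end{lem}

\begin{proof}
The hyperplanes $\chi=0$ and $\alpha=0$ cut $X_*(T)\ot\ndR$ into finitely many relatively open rational cones with pointed closures. Let $\mathcal N$ consist of the primitive generators of the rays which lie in the closure of a cone containing an admissible element. An admissible $\kappa$ is a combination $\sum c_\nu\nu$, with all $c_\nu>0$, of the generators belonging to its cone. With finitely many exceptions some $c_\nu$ exceeds $1$. Then $\lambda=\kappa-\nu$ lies in the same cone, and $U_\lambda=U_\kappa$. This proves (2).

For admissible $\lambda$ and $w\in U_\lambda\cap U^\circ$ the function $f(t^\lambda w)$ is a polynomial, so $|\lambda|\in\ndN_0$. If $|\nu|=0$, then $\lim_{t\to0}t^\nu w$ is a point of $U^\circ$ fixed by $\nu$. As stabilizers are finite, $\nu=0$. This proves (1), and the last claim follows by iterating (2).
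\end{proof}

In what follows, $W$ denotes an irreducible representation of $G$, and $\omega$ its lowest weight.

\begin{lem}\label{le:normalform}
\begin{enumerate}
\item Each point of $M_n$ has a representative $k=t^\lambda p$ with $\lambda$ dominant and $p\in G(\ndC[[u^{-1}]])$. Then $p(\infty)e\in U_\lambda$ and $|\lambda|=n$. Moreover, $\omega(\lambda)$ is the smallest degree of $\xi k$ for $0\ne\xi\in W^*[t]$.
\item Each point of $F_n$ has a representative $k=t^\lambda q$ with $\lambda$ dominant and $q\in G(\ndC[u])$. Then $q(0)e\in U_\lambda$ and $|\lambda|=n$. Moreover, $\omega(\lambda)$ is the smallest order at $t=0$ of a matrix entry of $k$ on $W$.
\end{enumerate}
In both cases $\lambda$ is admissible and is determined by the point.
\end{lem}

\begin{proof}
(1) Write the monodromy as $g^{-1}\exp(2\pi i\mu)g$ with $g\in G$ and $\mu\in\frac1NX_*(T)$. Then $kg^{-1}t^{-\mu}\in G(\ndC((t^{-1})))$. Choose an Iwahori subgroup $I$ of this loop group whose alcove has $\mu$ in its closure, so that $t^{-\mu}It^\mu\subseteq G(\ndC[[u^{-1}]])$. By the Birkhoff decomposition, $kg^{-1}t^{-\mu}\in G(\ndC[t])t^\kappa I$ for some $\kappa\in X_*(T)$. This gives the representative, with $\lambda$ the dominant conjugate of $\kappa+\mu$. The $\chi$-component of $ke$ is $t^{\chi(\lambda)}((p(\infty)e)_\chi+O(u^{-1}))$, and it is a polynomial in $t$. Hence $p(\infty)e\in U_\lambda$. The remaining claims hold because multiplication by $p$ preserves degrees.

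(2) Here $ke$ maps $\ndC^\times$ to $U^\circ$, so $k\in G(\ndC[u^{\pm1}])$. Argue as in (1), using the Bruhat decomposition of $G(\ndC[t^{\pm1}])$.
\end{proof}

\begin{prop}\label{prop:smooth}
The stack $M_n$ is a smooth quasi-projective variety of pure dimension $n$, and $\pi$ is projective. The tangent space at $k$ is $U[t]/\fg[t]s$, where $s=ke$.
\end{prop}

\begin{proof}
We follow the usual arguments for quasimaps, see \cite{CKM}, \cite{Ch}. The stack $M_n$ is affine over the stack of $G$-bundles on $\cP$. It is of finite type, since only finitely many bundles occur by Lemmas~\ref{le:cones} and \ref{le:normalform}. Away from the divisor, a framed quintic is an $\SG_5$-torsor with a marked point over infinity. So it has no automorphisms, and $M_n$ is an algebraic space. Deformations are controlled by the complex $P\times^G\fg\to P\times^GU$ defined by $s$. This map is injective with cokernel of length $n$, supported in $\mathbb A^1$. Thus there are no obstructions, and the tangent space is as claimed.

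To see that $\pi$ is proper, let $R=\ndC[[\varpi]]$. Consider a framed quintic over the field of fractions whose divisor extends to a divisor $D\subseteq\mathbb A^1_R$ finite over $R$. The $\SG_5$-torsor on the complement of $D$ is trivial along the section at infinity. By Abhyankar's lemma it is therefore unramified along the special fibre, and by purity it extends uniquely to $\cP_R\setminus D$. This extends $(P,s)$ to the complement of finitely many closed points of the regular surface $\cP_R$. Bundles for a reductive group, and sections of vector bundles, extend uniquely over such points.

Finally, pull $P$ back to the $u$-line and take the inverse determinant of cohomology for the representation $U\oplus U^*$. This is a $\ndC^\times$-equivariant line bundle on $M_n$. It is ample on $F_n$, because $F_n$ maps with finite fibres to the affine Grassmannian $G(\ndC[u])\backslash G(\ndC[u^{\pm1}])$. Ampleness is an open condition on the fibres of a proper map, and $\ndC^\times$ contracts $\Sym^n\ndC$. Hence the line bundle is $\pi$-ample.
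\end{proof}

For $c\in\ndR$ let $M_n^{<c}$ and $M_n^{>c}$ be the open sets where the divisor lies in the half-plane $\operatorname{Re}t<c$ and $\operatorname{Re}t>c$, respectively. Let $M_n^\circ$ be the open set where the divisor is reduced.

\begin{lem}\label{le:gluing}
\begin{enumerate}
\item There is a holomorphic open embedding
\[ M_a^{<c}\times M_b^{>c}\to M_{a+b},\qquad(k_1,k_2)\mapsto k=k_1*k_2. \]
Its image is the set where the divisor has $a$ points to the left and $b$ points to the right of the line $\operatorname{Re}t=c$. The point $k$ is characterized by the property that $kk_1^{-1}$ and $kk_2^{-1}$ extend holomorphically to the left and to the right half-plane, respectively.
\item The fibre of $\pi$ over $\sum n_ix_i$, with distinct $x_i$, is isomorphic to $\prod F_{n_i}$.
\item The space $M_n^\circ$ is the Hurwitz space of $\TT_5$, that is, the covering of the configuration space given by the Hurwitz action of the braid group on $\TT_5^n$.
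\end{enumerate}
\end{lem}

\begin{proof}
(1) Continue $k_1$ and $k_2$ downwards to a thin strip around the line. There they identify both pairs $(P_i,s_i)$ with the trivial bundle and the constant section $e$. Glue the left part of the first pair to the right part of the second. Near infinity the result is an $\SG_5$-torsor, which extends over the orbifold point. The inverse map cuts along the line and extends each half by the constant section. Both constructions work in holomorphic families, and the results are algebraic by GAGA.

(2) After a rotation the $x_i$ have distinct real parts. Apply (1).

(3) By Theorem~\ref{thm:casnati} and Lemma~\ref{le:disc}, a point of $M_n^\circ$ is a flat quintic cover of $\mathbb A^1$ with reduced discriminant and a numbering of the sheets at infinity. These are exactly the smooth simply branched covers, not necessarily connected, with such a numbering.
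\end{proof}

\section{Cells and their dimensions}\label{se:cells}

Let $\lambda$ be admissible and $n=|\lambda|$. Let $M^\lambda\subseteq M_n$ and $F^\lambda\subseteq F_n$ be the sets of points which have a representative with this $\lambda$ in Lemma~\ref{le:normalform} (1) and (2), respectively. Write $\kappa\le\lambda$ if $\omega(\kappa)\ge\omega(\lambda)$ for all lowest weights $\omega$. This is a partial order, and it implies $|\kappa|=|\lambda|$. By Lemma~\ref{le:normalform} and semicontinuity,
\[ M^{\le\lambda}=\bigcup_{\kappa\le\lambda}M^\kappa\ \text{ is open},\qquad F^{\le\lambda}=\bigcup_{\kappa\le\lambda}F^\kappa\ \text{ is closed}. \]
We put
\[ G_\lambda=\{g\in G\mid ge\in U_\lambda\},\qquad Y_\lambda=\{t^\lambda g\mid g\in G_\lambda\}\subseteq F_n, \]
and $P_\lambda=\{g\in G\mid t^\lambda gt^{-\lambda}\in G(\ndC[t])\}$. The group $P_\lambda$ is the intersection of the centralizer of $\exp(2\pi i\lambda)$ with the parabolic subgroup defined by $\lambda$. With $x_+=\max(x,0)$, let
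\[ a(\lambda)=\sum_\chi\lceil\chi(\lambda)\rceil_+-\sum_\alpha\lceil\alpha(\lambda)\rceil_+. \]

\begin{lem}\label{le:cells}
\begin{enumerate}
\item The fixed locus of $\ndC^\times$ in $M_n$ is the disjoint union of the smooth projective varieties $Y_\lambda\cong P_\lambda\backslash G_\lambda$ with $|\lambda|=n$.
\item The sets $M^\lambda$ and $F^\lambda$ are affine space bundles over $Y_\lambda$, and $\dim F^\lambda=n-a(\lambda)$. The codimension of $M^\lambda$ in $M_n$ is $r(\lambda)=\dim F^\lambda-\dim Y_\lambda$.
\item $H_j(M_n)\cong\bigoplus_{|\lambda|=n}H_{j-2r(\lambda)}(Y_\lambda)$, and the restriction map $H_*(F^{\le\lambda})\to H^{\mathrm{BM}}_*(F^\lambda)$ to Borel-Moore homology is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The element $z$ maps $t^\lambda p(u)$ to the class of $t^\lambda p(u/z)$. This tends to $t^\lambda p(\infty)$ as $z\to0$. Similarly, $t^\lambda q(u/z)$ tends to $t^\lambda q(0)$ as $z\to\infty$. So the fixed points are the points $t^\lambda g$. The fixed points in $M^{\le\lambda}$ and in $F^{\le\lambda}$ are the same. Hence $Y_\lambda$ is open and closed in the fixed locus, and it is smooth and projective. The map $P_\lambda\backslash G_\lambda\to Y_\lambda$ is bijective and thus an isomorphism. Both sides have pure dimension $\dim U_\lambda-\dim P_\lambda$.

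(2) By the above, $M^\lambda$ is the attracting set of $Y_\lambda$. Also $F^\lambda$ is its repelling set, since a point with a limit for $z\to\infty$ lies in $F_n$. By \cite{BB} both are affine space bundles over $Y_\lambda$. At a point of $Y_\lambda$ the injection $\fg[t]\to U[t]$ is equivariant, where $t^jU_\chi$ has weight $N(\chi(\lambda)-j)$, and likewise for $\fg[t]$. Hence the tangent space has $a(\lambda)$ positive weights.

(3) The groups $H^{\mathrm{BM}}_j(F^\lambda)\cong H_{j-2r(\lambda)}(Y_\lambda)$ are pure of weight $-j$. So the long exact sequences of the filtration of $F_n$ break up into short ones. The Gysin sequences for $M_n$ break up for the same reason.
\end{proof}

\begin{prop}\label{prop:small}
If $n\ge2$, then $2\dim F_n<n-1$, and $H_j(M_n)=0$ for all $j\ge n-1$.
\end{prop}

\begin{proof}
By Lemma~\ref{le:cells} it suffices to prove that $2\dim F^\lambda<n-1$ if $|\lambda|=n$. For $0\le\epsilon\le1$ the number of tangent weights larger than $N\epsilon$ is
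\[ \sum_\chi\lceil\chi(\lambda)-\epsilon\rceil_+-\sum_\alpha\lceil\alpha(\lambda)-\epsilon\rceil_+, \]
and it is at most $a(\lambda)$. Integration over $\epsilon$ gives
\begin{equation}\label{eq:integrated}
a(\lambda)\ge\sum_\chi\chi(\lambda)_+-2\rho(\lambda),
\end{equation}
where $2\rho$ is the sum of the positive roots. Write $\lambda=(a_1,\dots,a_4;b_1,\dots,b_5)$ with decreasing $a_i$ and $b_j$. One may add $c$ to all $b_j$ and $-2c$ to all $a_i$. The values $\chi(\lambda)$ are the numbers $a_i+b_j+b_l$ with $j<l$, and
\begin{align*}
n&=10\textstyle\sum_ia_i+16\sum_jb_j,\\
2\rho(\lambda)&=3a_1+a_2-a_3-3a_4+4b_1+2b_2-2b_4-4b_5.
\end{align*}
Let $\eta_\chi$ be the entry of Table~\ref{tab:eta} in row $i$ and column $jl$.
\begin{table}[h]
\[\begin{array}{c|cccccccccc}
 &12&13&23&14&15&24&25&34&35&45\\
\hline
1&3&3&3&3&3&3&3&3&3&2\\
2&3&3&3&3&3&3&3&2&0&0\\
3&3&3&3&3&3&2&0&0&0&0\\
4&3&3&3&2&0&0&0&0&0&0
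\end{array}\]
\caption{The coefficients $\eta_\chi$}
\label{tab:eta}
\end{table}

In $\sum\eta_\chi\chi(\lambda)$ the $a_i$ have coefficients $29,23,17,11$, and the $b_j$ have coefficients $44,38,32,26,20$. Therefore
\begin{equation}\label{eq:table}
3\sum_\chi\chi(\lambda)_+\ge\sum_\chi\eta_\chi\chi(\lambda)=6\rho(\lambda)+2n.
\end{equation}
With \eqref{eq:integrated} we get $a(\lambda)\ge2n/3$, that is, $\dim F^\lambda\le n/3$. This proves the claim for $n=2$ and for $n\ge4$.

Assume that $n=3$ and $\dim F^\lambda=1$. Then equality holds in \eqref{eq:table}. So $\chi(\lambda)=0$ if $\eta_\chi=2$, and $\chi(\lambda)\ge0$ if $\eta_\chi=3$. Normalize $b_4=0$. The four equations say that $(a_1,a_2,a_3,a_4)=-(b_5,b_3,b_2,b_1)$, whence $n=6(b_1+b_2+b_3+b_5)$. Adding the inequalities for the positions $(3,15)$ and $(4,23)$ gives $b_3+b_5\ge0$. Hence the largest $\chi(\lambda)$ is
\[ b_1+b_2-b_5\le b_1+b_2+b_3\le\tfrac32(b_1+b_2)\le\tfrac n4<1. \]
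Then $t^\lambda w=w$ for all $w\in U_\lambda$, and $n=0$. This is a contradiction.
\end{proof}

\section{Quintic covers and the Nichols algebra of $\TT_5$}\label{se:identification}

Stratify $M_n$ by the compositions $(n_1,\dots,n_r)$ of $n$. The corresponding stratum consists of the points whose divisor lies on exactly $r$ vertical lines, which carry $n_1,\dots,n_r$ of its points from left to right. Let $L_m\subseteq M_m$ be the set where the divisor lies on the imaginary axis. By Lemma~\ref{le:gluing} and translation, the stratum is homeomorphic to
\begin{equation}\label{eq:stratum}
\{x_1<\dots<x_r\}\times L_{n_1}\times\dots\times L_{n_r}.
\end{equation}
The union of the strata with at most $r$ lines is closed. We obtain a spectral sequence which converges to the cohomology $H_c^*(M_n)$ with compact supports, and whose first differential raises $r$ by one. We denote its first page by $E_1(M_n)$.

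The same applies to the Hurwitz space $M_n^\circ$. Here $L_m^\circ=L_m\cap M_m^\circ$ is a disjoint union of open $m$-cells indexed by $\TT_5^m$, so $H_c^m(L_m^\circ)=V_5^{\ot m}$. The first page is the Fox-Neuwirth complex. Its differential splits a line into two by a signed sum over shuffles, which act through the Hurwitz action. Thus
\begin{equation}\label{eq:FN}
\bigoplus_nE_1(M_n^\circ)=\Omega(T(V_5)),
\end{equation}
see \cite{ETW} or \cite{KS}. The signs of the shuffles account for the sign in the braiding of $V_5$.

\begin{lem}\label{le:lines}
Let $n\ge1$ and $C(n)=H_c^n(L_n)$.
\begin{enumerate}
\item $H_c^j(L_n)=0$ for $j\ne n$.
\item The map $V_5^{\ot n}\to C(n)$ is surjective, and it is bijective for $n=1$.
\item For $n\ge2$ the first differential $C(n)\to\bigoplus_{0<a<n}C(a)\ot C(n-a)$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
For $n=1$ we have $L_1=L_1^\circ$. Let $n\ge2$. The divisors on the imaginary axis with multiplicities $m_1,\dots,m_l$ form an open $l$-cell. By Lemma~\ref{le:gluing} (2) and Proposition~\ref{prop:small}, the fibres over it have real dimension at most $\sum(m_i-1)=n-l$, with equality only if all $m_i$ are $1$. So the closed set $L_n\setminus L_n^\circ$ has dimension less than $n$. This implies (2), and (1) for $j>n$.

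We prove the rest by induction on $n$. Let $M'$ be the complement in $M_n$ of the closed stratum $\ndR\times L_n$. By induction, a stratum with $r\ge2$ lines has compactly supported cohomology only in degree $n+r$. Hence $H_c^j(M')=0$ for $j\le n+1$, and $H_c^{n+2}(M')$ embeds into $\bigoplus_aC(a)\ot C(n-a)$. By Poincar\'e duality and Proposition~\ref{prop:small}, also $H_c^j(M_n)=H_{2n-j}(M_n)=0$ for $j\le n+1$. The exact sequence
\[ H_c^j(M_n)\to H_c^{j-1}(L_n)\to H_c^{j+1}(M') \]
now gives (1) for $j\le n$ and (3) for $j=n+1$.
\end{proof}

\begin{thm}\label{thm:identification}
There are isomorphisms
\[ H^r(\Omega(\B(V_5)))_n\cong H_{n-r}(M_n) \]
with the following properties. The product of the classes of cycles $\beta_1$ in $M_a^{<c}$ and $\beta_2$ in $M_b^{>c}$ is the class of $\pm\beta_1*\beta_2$. Classes supported on the components with trivial monodromy have trivial $\SG_5$-degree.
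\end{thm}

\begin{proof}
By \eqref{eq:stratum} and Lemma~\ref{le:lines} (1), the sum of the pages $E_1(M_n)$ is the tensor algebra on $C^+=\bigoplus_{n\ge1}C(n)$. The open inclusions $M_n^\circ\subseteq M_n$ induce a map of complexes from \eqref{eq:FN} to it. This map is given by the tensor powers of the surjection $T(V_5)^+\to C^+$. The kernel of that surjection is therefore a coideal. So $C=\ndC\oplus C^+$ is a quotient coalgebra of $T(V_5)$, and $\bigoplus_nE_1(M_n)=\Omega(C)$. By Lemma~\ref{le:lines} (2), (3) and Lemma~\ref{le:strict} we have $C=\B(V_5)$.

The strata with $r$ lines contribute only to degree $n+r$. Hence $H^r(\Omega(C))_n=H_c^{n+r}(M_n)=H_{n-r}(M_n)$.

The inclusions $M_a^{<c}\subseteq M_a$ and $M_b^{>c}\subseteq M_b$ only shrink the first factor in \eqref{eq:stratum} to a smaller open cell. So they induce isomorphisms on first pages. The gluing map embeds the product of two strata as an open subset of the stratum of the concatenated composition. On first pages it thus induces concatenation, up to sign. Under Poincar\'e duality, extension by zero becomes the direct image in homology. This proves the claim on products. The last claim holds since a point with trivial monodromy in $L_n^\circ$ corresponds to a tuple with trivial product.
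\end{proof}

\section{Multiplication by fundamental classes}\label{se:products}

For an admissible $\nu\in X_*(T)$ let $\overline{F^\nu}\subseteq F^{\le\nu}$ be the closure of $F^\nu$, and let $z_\nu$ be its fundamental class. All points of $\overline{F^\nu}$ have trivial monodromy, since this is so on $Y_\nu$.

Let $\lambda$ be admissible and let $\nu$ be compatible with $\lambda$. Then $G_{\lambda+\nu}=G_\lambda\subseteq G_\nu$ and $P_{\lambda+\nu}=P_\lambda\subseteq P_\nu$. Using Lemma~\ref{le:gluing} with $c=1/2$ we define
\[ \phi:F^{\le\lambda}\times\overline{F^\nu}\to M_{|\lambda+\nu|},\qquad(k_1,k_2)\mapsto k_1(t)*k_2(t-1). \]
By Theorem~\ref{thm:identification}, $\phi_*(\beta\times z_\nu)=\pm\beta z_\nu$ for each homogeneous $\beta\in H_*(F^{\le\lambda})$.

\begin{lem}\label{le:intersection}
\begin{enumerate}
\item The image of $\phi$ lies in $M^{\le\lambda+\nu}$.
\item The preimage of $M^{\lambda+\nu}$ is $Q=\{(t^\lambda g,t^\nu g)\mid g\in G_\lambda\}$.
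\item The set $Q$ is a compact submanifold of $F^\lambda\times F^\nu$ of codimension $r(\lambda+\nu)$. The first projection $Q\to Y_\lambda$ and the composite $Q\to M^{\lambda+\nu}\to Y_{\lambda+\nu}$ are isomorphisms.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $k=\phi(k_1,k_2)$. Since $k_2$ has trivial monodromy, $k$ is a rational function of $u$, regular outside $t=0,1,\infty$. By Lemma~\ref{le:normalform} (2), its matrix entries on $W$ have order at least $\omega(\lambda)$ at $t=0$. They have order at least $\omega(\nu)$ at $u=1$, and hence at all points over $t=1$, because rotation of $u$ multiplies $k$ by a constant. Thus
\begin{equation}\label{eq:poly}
t^{-\omega(\lambda)}(t-1)^{-\omega(\nu)}k\in\operatorname{End}(W)[u].
\end{equation}
So $\xi k$ has degree at least $\omega(\lambda+\nu)$ for all $0\ne\xi\in W^*[t]$. Now apply Lemma~\ref{le:normalform} (1).

(2) For $g\in G_\lambda$ the characterization in Lemma~\ref{le:gluing} (1) shows that
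\begin{equation}\label{eq:phi}
\phi(t^\lambda g,t^\nu g)=t^\lambda(t-1)^\nu g=t^{\lambda+\nu}(1-t^{-1})^\nu g\in M^{\lambda+\nu}.
\end{equation}
Conversely, assume that $k=\phi(k_1,k_2)$ has the form $t^{\lambda+\nu}p$ of Lemma~\ref{le:normalform}~(1). Then $g=p(\infty)\in G_\lambda$. Put
\[ b=kg^{-1}t^{-\lambda}(t-1)^{-\nu}. \]
The monodromy of $k$ is $g^{-1}\exp(2\pi i\lambda)g$, so $b$ is a rational function of $t$. Let $w_0\in W$ be a lowest weight vector and let $\xi_0\in W^*$ be the corresponding weight coordinate. We have $\xi_0k=t^{\omega(\lambda+\nu)}\xi_0p$. By \eqref{eq:poly} and comparison of leading terms,
\[ \xi_0k=t^{\omega(\lambda)}(t-1)^{\omega(\nu)}\xi_0g,\qquad\text{that is,}\qquad\xi_0b=\xi_0. \]
As this holds for all $W$, the function $b$ takes values in the unipotent radical $B_u$ of $B$. Moreover, $bw_0$ is a polynomial in $u$ by \eqref{eq:poly}. For regular $\omega$ the orbit map of $w_0$ is a closed embedding $B_u\to W$, since the stabilizer is trivial and orbits of unipotent groups are closed. Hence $b\in G(\ndC[t])$. So $k$ represents the point \eqref{eq:phi}, and $(k_1,k_2)\in Q$ because $\phi$ is injective.

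(3) The set $Q$ is the graph of the natural map $Y_\lambda\to Y_\nu$. The two isomorphisms follow from \eqref{eq:phi}. Since $\nu$ is integral and compatible with $\lambda$, we have $a(\lambda+\nu)=a(\lambda)+a(\nu)$. Hence $\dim F^{\lambda+\nu}=\dim F^\lambda+\dim F^\nu$ by Lemma~\ref{le:cells} (2). Subtracting $\dim Q=\dim Y_{\lambda+\nu}$ gives the codimension.
\end{proof}

\begin{prop}\label{prop:leading}
The map
\[ H_*(F^{\le\lambda})\to H_*(M^{\le\lambda+\nu},M^{\le\lambda+\nu}\setminus M^{\lambda+\nu}),\qquad\beta\mapsto\phi_*(\beta\times z_\nu), \]
is surjective.
\end{prop}

\begin{proof}
Let $r=r(\lambda+\nu)$, and let $\tau$ be the Thom class of $M^{\lambda+\nu}$. The cap product with $\tau$ identifies the target with $H_{*-2r}(M^{\lambda+\nu})$, and hence with $H_{*-2r}(Q)$ by Lemma~\ref{le:intersection} (3). The map $\phi$ is holomorphic on the manifold $F^\lambda\times F^\nu$, and the preimage $Q$ of $M^{\lambda+\nu}$ has codimension $r$. Therefore $\phi^*\tau=\sum m_i\tau_i$, where the $\tau_i$ are the Thom classes of the components $Q_i$ of $Q$. Each $m_i$ is the local degree of a holomorphic map $\ndC^r\to\ndC^r$ at an isolated zero, so $m_i>0$.

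Let $\beta'\in H^*(F^\lambda)=H^*(Y_\lambda)$ be Poincar\'e dual to the restriction of $\beta$ to $F^\lambda$. The restriction of $\beta\times z_\nu$ to $F^\lambda\times F^\nu$ is dual to $\beta'\times1$. Thus the image of $\beta$ in $H_*(Q)$ is
\[ \sum_im_i\,(\beta'\cap[Q_i]), \]
where $Q$ is identified with $Y_\lambda$. Every $\beta'$ occurs by Lemma~\ref{le:cells} (3). The claim follows from Poincar\'e duality on $Q$.
\end{proof}

\begin{thm}\label{thm:fg5}
The classes $z_\nu$ with $\nu\in\mathcal N$ are central in $H^*(\B(V_5))$ and have trivial $\SG_5$-degree. The algebra $H^*(\B(V_5))$ is a finite module over the subalgebra generated by them.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:identification}, $z_\nu$ has trivial $\SG_5$-degree. So its internal degree $|\nu|$ is even, and so is its cohomological degree $|\nu|-2\dim F^\nu$. It is central by Lemma~\ref{le:central} (1).

Let $n$ be larger than $|\kappa|$ for the finitely many exceptions $\kappa$ in Lemma~\ref{le:cones}~(2). We claim that $H_*(M_n)$ is equal to
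\[ J=\sum_{\nu\in\mathcal N}H_*(M_{n-|\nu|})\,z_\nu. \]
Enumerate the admissible elements $\kappa_1,\kappa_2,\dots$ with $|\kappa_i|=n$ in a way which refines $\le$. Let $O_i$ be the open set $M^{\kappa_1}\cup\dots\cup M^{\kappa_i}$, and let $O_0=\emptyset$. Take $\gamma\in H_*(O_i)$ and write $\kappa_i=\lambda+\nu$ as in Lemma~\ref{le:cones}. By Proposition~\ref{prop:leading} and excision there is $\beta\in H_*(F^{\le\lambda})$ such that $\gamma$ and $\phi_*(\beta\times z_\nu)$ agree in $H_*(O_i,O_{i-1})$. Their difference comes from $H_*(O_{i-1})$. By induction on $i$, the image of $H_*(O_i)$ in $H_*(M_n)$ lies in $J$. This proves the claim.

Since all $|\nu|$ are positive and each $H_*(M_n)$ is finite-dimensional, the theorem follows by induction on $n$.
\end{proof}

\section{A parity property}\label{se:parity}

We use the following result of \cite{DLP} and \cite[Theorem~4.1]{KL}. Let $e$ be a nilpotent element of the Lie algebra of a connected complex semisimple group, and let $s$ be a semisimple element of the group with $\operatorname{Ad}(s)e\in\ndC^\times e$. Then the variety $X_e^s$ of $s$-stable Borel subalgebras containing $e$ has no rational cohomology in odd degrees.

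\begin{prop}\label{prop:parity}
If $n-j$ is odd, then $H^j(\B(V_5))_n=0$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:identification} and Lemma~\ref{le:cells} (3), we have to show that $Y_\lambda$ has no odd cohomology. The group $G$ is the Levi subgroup of type $A_3\times A_4$ in the group of type $E_8$, and $U$ is the degree one part of the corresponding grading of the Lie algebra. In particular, $e$ is nilpotent. Choose positive roots of $E_8$ which include the roots of $B$ and the weights of $U$. Let $\fb$ be the Borel subalgebra whose roots are those which are positive on $\lambda$ and the positive ones which vanish on $\lambda$. Its stabilizer in $G$ is $B$, and $\fb\cap U=\bigoplus_{\chi(\lambda)\ge0}U_\chi$.

Put $h=\exp(2\pi i\lambda)$. Since $h$ acts trivially on $U_\lambda$, the set $G_\lambda$ is the disjoint union of the $P_\lambda$-stable sets
\[ G_{\lambda,\sigma}=\{g\in G_\lambda\mid g\sigma g^{-1}=h\},\qquad\sigma\in\SG_5. \]
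Fix $\sigma$, and let $s=\sigma z$, where $z$ has infinite order in the one-dimensional centre of $G$. A Borel subalgebra is $s$-stable if and only if it is stable under $\sigma$ and under this centre. The $G$-orbit of $\fb$ is a connected component of the fixed locus of the centre. So the part of $X_e^s$ in this orbit is open and closed in $X_e^s$. It consists of the $g^{-1}\fb$ with $ge\in\fb$ and $g\sigma g^{-1}\in B$.

The image of $g\sigma g^{-1}$ in $B/B_u=T$ is locally constant there. Let $\widetilde Y$ be the open and closed subset where it equals $h$. A semisimple element of $B$ is conjugate under $B$ to its image in $T$. Hence
\[ \widetilde Y=\{g^{-1}\fb\mid g\in G_{\lambda,\sigma}\}\cong B^h\backslash G_{\lambda,\sigma}, \]
where $B^h\subseteq P_\lambda$ is the centralizer of $h$ in $B$. Thus $\widetilde Y\to P_\lambda\backslash G_{\lambda,\sigma}$ is a surjective map of smooth projective varieties, and it is injective on cohomology. Since $\widetilde Y$ has no odd cohomology, the claim follows.
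\end{proof}

\section{Fomin-Kirillov algebras and their liftings}\label{se:main}

\begin{thm}\label{thm:main}
Let $d\in\{3,4,5\}$ and $V\in\{V_d,V_d'\}$, and let $\mathcal H(t)$ be the Hilbert series \eqref{eq:hilbert} of $\B(V)$. Then the following hold.
\begin{enumerate}
\item Each left coideal subalgebra of $\B(V)$ in the category of $\ndN_0$-graded $\ndC\SG_d$-comodules has finitely generated cohomology. In particular, this is true for $\B(V)$ and for the Fomin-Kirillov algebras $\E_4$ and $\E_5$.
\item $H^j(\B(V))_n=0$ if $n-j$ is odd, and
\[ \sum_{j,n}\dim H^j(\B(V))_n\,t^n=\mathcal H(-t)^{-1}. \]
\item The centre of $H^*(\B(V))$ has Krull dimension $2^{d-2}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The algebra $\B(V_5)$ has finitely generated cohomology by Theorem~\ref{thm:fg5}. The twist in Lemma~\ref{le:central} (2) does not change products with elements of trivial $\SG_5$-degree. So the same holds for $\B(V_5')$. Now $\B(V)$ is the subalgebra of $\B(V_5)$ or $\B(V_5')$ generated by the subcomodule $V$. By Corollary~\ref{cor:descent} it has finitely generated cohomology. A second application of that corollary, with $H_0=\ndC\SG_d$, proves (1).

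(2) The set $\TT_d^n$ is a union of Hurwitz orbits in $\TT_5^n$. Hence the projection $V_5\to V_d$ which kills the other basis vectors is compatible with the braided symmetrizers. It makes $\B(V_d)$ a graded algebra retract of $\B(V_5)$. The vanishing follows from Proposition~\ref{prop:parity} and Lemma~\ref{le:central} (2). The formula is then the Euler characteristic of the cobar complex.

(3) By (1) and the Artin-Tate lemma, the centre is finitely generated and $H^*(\B(V))$ is finite over it. Its Krull dimension is thus the order of the pole of $\mathcal H(-t)^{-1}$ at $t=1$. This is the number of factors $(m)_t$ with even $m$ in \eqref{eq:hilbert}.
\end{proof}

\begin{rema}
For $d=3$, parts (2) and (3) agree with the computation in \cite{SV}. The computer calculations behind \eqref{eq:hilbert} enter only through the finite dimension of $\B(V)$, the equality $\B(V_d')=\E_d$ and the value of $\mathcal H(t)$. Our argument does not treat the Nichols algebras over the racks of the tetrahedron and of the cube, which also occur in the classification of \cite{HSa}.
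\end{rema}

\begin{cor}\label{cor:liftings}
Let $H$ be a finite-dimensional Hopf algebra whose coradical $H_0$ is a Hopf subalgebra. Assume that $\gr H\cong\B(V)\#H_0$, where $V$ is isomorphic as a braided vector space to $V_d$ or $V_d'$ for some $d\in\{3,4,5\}$. Then $H$ and all its left coideal subalgebras have finitely generated cohomology, and $H^j(H)=0$ for odd $j$.
\end{cor}

\begin{proof}
The Hopf algebra $H_0$ is semisimple and involutory by the theorems of Larson and Radford. By Theorem~\ref{thm:main} and Lemma~\ref{le:bosonization}, $R=\gr H$ has finitely generated cohomology.

Let $\cS$ be the antipode of $R$. For $v\in V$ one has $\cS^2(v)=\cS(v_{(-1)})\cdot v_{(0)}$. Since $H_0$ is involutory, this map is inverse to $v\mapsto v_{(-1)}\cdot v_{(0)}$. The latter is the partial trace of the braiding over the second tensor factor, and for $V_d$ and $V_d'$ this trace is $-\id$. So $\cS^2$ acts on $R(n)$, and hence on $H^*(R)_n$, as $(-1)^n$.

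On the other hand, $\cS^2$ acts trivially on $H^*(R)$. Indeed, twisting by $\cS^2$ is the double dual functor, and the dual of a morphism $\ndC\to\ndC[j]$ in the derived category is the same morphism, up to a shift and a sign depending only on $j$. Hence $H^j(R)_n=0$ for odd $n$. As $H^*(R)\subseteq H^*(\B(V))$, Theorem~\ref{thm:main} (2) gives $H^j(R)=0$ for odd $j$.

The multiplicative spectral sequence $H^*(R)\Rightarrow H^*(H)$ of the coradical filtration therefore degenerates. So $H^*(H)$ is concentrated in even degrees, commutative and finitely generated. Let $M$ be a finite-dimensional $H$-module with a compatible finite filtration. The first page of the spectral sequence $H^*(R,\gr M)\Rightarrow H^*(H,M)$ is a finite module over the Noetherian algebra $H^*(R)$, which consists of permanent cycles. Hence the limit term is finite over $H^*(R)$, and $H^*(H,M)$ is finite over $H^*(H)$; compare \cite[Lemma~1.6]{FS}. The claim on left coideal subalgebras follows from Proposition~\ref{prop:descent}.
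\end{proof}

\end{document}
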